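\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Gtp}{\Gamma_{\mathrm{tp}}}
\newcommand{\Gop}{\Gamma_{\mathrm{op}}}

\title[The two-phase Bernoulli free boundaries]{A short proof of the regularity of the two-phase Bernoulli free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Philippis, Spolaor and Velichkov that, for minimizers of the two-phase Bernoulli functional in any dimension, the boundaries of both phases are $C^{1,\eta}$ near every point where they meet. The proof is a hole-filling argument for Weiss' monotonicity formula. It does not distinguish between branching and non-branching points, and it needs neither a two-phase partial Harnack inequality nor the thin obstacle problem.
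\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge2$ and two constants $\lambda_+,\lambda_->0$. The two-phase Bernoulli energy of a function $u$ in an open set $A\subset\R^d$ is
\begin{equation}\tag{TP}
J(u,A):=\int_A\big(|\nabla u|^2+\Lambda(u)\big)\,dx,\qquad
\Lambda(u):=\lambda_+^2\one_{\{u>0\}}+\lambda_-^2\one_{\{u<0\}} .
\end{equation}
A function $u\in H^1_{\rm loc}(D)$ is a \emph{local minimizer} in the open set $D$ if $J(u,A)\le J(\tilde u,A)$ whenever $A\Subset D$ is open and $\tilde u\in H^1_{\rm loc}(D)$ agrees with $u$ outside $A$. Local minimizers are continuous. We write $u^\pm:=\max\{\pm u,0\}$ and $\Omega_u^\pm:=\{\pm u>0\}$, and we call
\[
\Gtp:=\de\Omega_u^+\cap\de\Omega_u^-\cap D
\]
the set of \emph{two-phase points}. The purpose of this paper is to give a simpler proof of the following result of De Philippis, Spolaor and Velichkov \cite[Theorem 1.1]{DSV}.

\begin{theorem}[Regularity near two-phase points]\label{t:main}
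Let $u$ be a local minimizer of $J$ in an open set $D\subset\R^d$, and let $x_0\in\Gtp$. There are $r_0>0$ and $\eta>0$ such that $\de\Omega_u^+\cap B_{r_0}(x_0)$ and $\de\Omega_u^-\cap B_{r_0}(x_0)$ are $C^{1,\eta}$ graphs.
\end{theorem}

The exponent can be chosen to depend only on $d$ and $\lambda_\pm$; see Remark \ref{r:exponent}. As in \cite{DSV}, the one-phase theory then describes the whole free boundary. Let $d^*$ be the least dimension in which the one-phase functional has a singular minimizing cone.\footnote{One has $5\le d^*\le7$ by \cite{JS,DJ}. The value $d^*=7$ is announced in the preprint \cite{OAI}.}

\begin{corollary}[The whole free boundary]\label{c:full}
For $u$ as above, each of the sets $\de\Omega_u^\pm\cap D$ is locally a $C^{1,\eta}$ graph outside a relatively closed set which does not meet $\Gtp$. This set is empty if $d<d^*$, and otherwise has Hausdorff dimension at most $d-d^*$.
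\end{corollary}

\subsection{Earlier work on minimizers of the Bernoulli functional}

Nonnegative minimizers were first studied by Alt and Caffarelli \cite{AC}. The dimension of their singular set was estimated by Weiss \cite{W99}, and De Silva \cite{DS} later proved the regularity of flat free boundaries by a viscosity linearization. Sign-changing minimizers go back to Alt, Caffarelli and Friedman \cite{ACF}. When the two phases are separated by a single interface, its regularity is covered by the work of Caffarelli \cite{C1,C2} and of De Silva, Ferrari and Salsa \cite{DFS14}.

For the functional $J$ the phases may also be separated by a region where $u$ vanishes. Theorem \ref{t:main} was first obtained for $d=2$ by Spolaor and Velichkov \cite{SV}, through an epiperimetric inequality, and then in all dimensions in \cite{DSV}. A variational approach by Andersson, Shahgholian and Weiss is announced in \cite{DSV}. The method of \cite{DSV} has since been adapted to related problems, see for instance \cite{FV}, and the fine structure of the free boundaries in the plane is studied in \cite{FSV}.

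\subsection{One-phase points and branching}

Near a point of
\[
\Gop^\pm:=(\de\Omega_u^\pm\cap D)\setminus\Gtp
\]
only one phase is present, and $\pm u$ minimizes the one-phase functional. The difficulty lies at the \emph{branching points} of $\Gtp$, where the two boundaries detach from each other.

In \cite{DSV} these are handled by an improvement of flatness with two regimes, according to whether or not the slope of $u^+$ is close to $\lambda_+$. Each regime has its own partial Harnack inequality and its own linearized problem. In the branching regime this is a two-membrane problem, whose regularity comes from that of the thin obstacle problem. The argument below treats all points of $\Gtp$ at once, and the only limit problem it meets is solved by reflection.

\subsection{Energy decay at the two-phase points}

The model solutions are the \emph{two-plane solutions}
\begin{equation}\label{e:planes}
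H_{\alpha,e}(x):=\alpha(x\cdot e)^+-\beta(x\cdot e)^-,\qquad |e|=1,\qquad
\mu:=\alpha^2-\lambda_+^2=\beta^2-\lambda_-^2\ge0,
\end{equation}
where $\alpha,\beta>0$. Set
\[
Zu:=x\cdot\nabla u-u,\qquad W(u):=J(u,B_1)-\int_{\de B_1}u^2,\qquad
\Theta:=\frac{\lambda_+^2+\lambda_-^2}{2}\,|B_1|.
\]
If $0\in\Gtp$, we show that for a suitable two-plane solution $H$
\begin{equation}\label{e:chain}
2\int_{B_1}\frac{|Zu|^2}{|x|^{d+2}}
=W(u)-\Theta
\le C\int_{B_3}|u-H|^2
\le C\int_{B_3}|Zu|^2 .
\end{equation}
The equality is Weiss' formula. The same function appears at both ends of \eqref{e:chain}, but only on the left with a singular weight. Hole filling \cite{Wid} then gives a power rate of convergence to the blow-up. There is no smallness assumption to propagate from one scale to the next.

\smallskip
\noindent\emph{The first inequality} is of Caccioppoli type. It follows by testing the first variation of $J$, as in Allard's tilt-excess estimate \cite{All}.

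\smallskip
\noindent\emph{The second inequality} is proved by linearizing along a sequence for which it fails. Along such a sequence $Zu$ is negligible, so the limit is \emph{one-homogeneous}, and it is harmonic on both sides of a hyperplane. A gap between the phases would show up as a jump of the limit across the hyperplane. The jump has a sign, because the phases are disjoint. It also has zero mean, by homogeneity. Hence there is no jump, and the two-membrane problem never arises.

\smallskip
The scheme \eqref{e:chain} is borrowed from minimal surfaces, where it appears as the Hardt--Simon inequality \cite{HS} and its reverse form; see Simon \cite{Si}. For the one-phase problem, Carducci and Velichkov \cite{CV} control the Weiss energy by the radial term near cones with an isolated singularity; see also \cite{ERZ}. They use a smooth parametrization of the free boundary on annuli, which is not available in advance in our setting. A relative of our second inequality, for the Alt--Caffarelli--Friedman formula, is due to Allen, Kriventsov and Neumayer \cite{AKN}. None of these results is used here. The last step, a reduction to De Silva's one-phase theorem, follows the plan of \cite{SV,DSV}.

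Our argument relies on inner variations and gives a small rate of decay. It does not recover the flatness decay of \cite{DSV} for viscosity solutions, which holds with any exponent below $1/2$.

\subsection*{Plan of the paper}
Section \ref{s:basic} lists the classical results that we quote and derives the variational identities. Section \ref{s:decay} proves the decay estimate, and Section \ref{s:proof} deduces Theorem \ref{t:main} and Corollary \ref{c:full}.

\section{Basic facts about minimizers}\label{s:basic}

We write $x=(x',x_d)$, $B_r^\pm:=B_r\cap\{\pm x_d>0\}$, and $B_r'$ for the ball of $\R^{d-1}=\{x_d=0\}$. Rescalings are denoted by
\[
u_{z,r}(x):=\frac{u(z+rx)}r,\qquad u_r:=u_{0,r}.
\]

\subsection{Quoted results}

The proof of Theorem \ref{t:main} rests on the following two classical statements.

\begin{proposition}\label{p:known}
Let $u$ be a local minimizer of $J$ in $D$.
\begin{enumerate}
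\item[(i)] $u$ is locally Lipschitz in $D$ and harmonic in $\{u\ne0\}$.
\item[(ii)] There is $\kappa=\kappa(d,\lambda_\pm)>0$ such that $\sup_{B_r(z)}u^\pm\ge\kappa r$ whenever $z\in\de\Omega_u^\pm$ and $B_r(z)\Subset D$.
\end{enumerate}
\end{proposition}

See \cite[Theorems 3.1 and 5.3]{ACF}; see also \cite{DT} for (i) and \cite[Chapter 4]{V} for (ii).

Let $f\ge0$ be continuous and let $z\in\de\{f>0\}$. We say that $|\nabla f|=g$ at $z$ \emph{in the viscosity sense} if, for every $\varphi\in C^2$ with $\varphi(z)=0$ and $\nabla\varphi(z)\neq0$, the inequality $\varphi^+\le f$ near $z$ implies $|\nabla\varphi(z)|\le g(z)$, and the inequality $\varphi^+\ge f$ near $z$ implies $|\nabla\varphi(z)|\ge g(z)$.

\begin{proposition}[One-phase theory]\label{p:onephase}\
\begin{enumerate}
\item[(i)] {\rm\cite[Proposition 7.1]{V}} A nonnegative local minimizer $f$ of $\int|\nabla f|^2+\lambda^2\one_{\{f>0\}}$ satisfies $|\nabla f|=\lambda$ in the viscosity sense at its interior free boundary points.
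\item[(ii)] {\rm\cite[Theorem 1.1]{DS}} For every $\tau\in(0,1)$ there are $\bar\eps,\eta>0$, depending only on $d$ and $\tau$, with the following property. Let $f\in C(B_1)$ be nonnegative and harmonic in $\{f>0\}$, with $|\nabla f|=g$ on $\de\{f>0\}\cap B_1$ in the viscosity sense. Suppose that $0\in\de\{f>0\}$, $g(0)=1$, $[g]_{C^{0,\tau}(B_1)}\le\bar\eps$ and
\[
(x_d-\bar\eps)^+\le f\le(x_d+\bar\eps)^+\quad\text{in }B_1.
\]
Then $\de\{f>0\}\cap B_{1/2}$ is a $C^{1,\eta}$ graph.
\end{enumerate}
\end{proposition}

\subsection{First variations}

Let $u$ be Lipschitz and harmonic in $\{u\ne0\}$. A compactly supported Lipschitz function that vanishes on $\{u=0\}$ restricts to an element of $H^1_0(\Omega_u^\pm)$, so it is an admissible test function for the Laplace equation in each phase. Testing with $u^\pm$ times radial cutoffs gives
\begin{equation}\label{e:outer}
\int_{B_r}|\nabla u^\pm|^2=\int_{\de B_r}u^\pm\,\de_ru^\pm\qquad\text{for a.e. }r .
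\end{equation}
From now on, minimality enters only through the quoted results and the next lemma.

\begin{lemma}\label{l:var}
Let $u$ be a local minimizer of $J$ in $D$. For every compactly supported Lipschitz field $\xi:D\to\R^d$,
\begin{equation}\label{e:inner}
\int_D\Big[\big(|\nabla u|^2+\Lambda(u)\big)\operatorname{div}\xi-2\,\nabla u\cdot D\xi\,\nabla u\Big]=0 .
\end{equation}
For every unit vector $e$ and every nonnegative $\phi\in C_c^\infty(D)$,
\begin{equation}\label{e:onesided}
\int_{\Omega_u^+}(\nabla u-\lambda_+e)\cdot\nabla\phi\le0 .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $\xi$, the left side of \eqref{e:inner} is the derivative at $t=0$ of the energy of $u\circ(\mathrm{id}+t\xi)^{-1}$. Lipschitz fields are reached by mollification.

For \eqref{e:onesided}, take an open set $A$ with $\operatorname{supp}\phi\subset A\Subset D$. For $t\ge0$ let $f_t:=(u^+-t\phi)^+$. Then
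\[
J(f_t,A)=\int_{A\cap\{f_t>0\}}|\nabla f_t-\lambda_+e|^2+2\lambda_+\int_A e\cdot\nabla f_t ,
\]
and the last integral does not depend on $t$. Comparing $u$ with $f_t-u^-$ and using $\{f_t>0\}\subset\Omega_u^+$, we get
\[
\int_{A\cap\Omega_u^+}|\nabla u-\lambda_+e|^2\le\int_{A\cap\Omega_u^+}|\nabla u-\lambda_+e-t\nabla\phi|^2 .
\]
Expand the square, divide by $t$ and let $t\downarrow0$.
\end{proof}

\subsection{Blow-up limits and Weiss' formula}

Fix $L\ge\max\{\lambda_+,\lambda_-\}$. Constants denoted by $C$ and $c$ are positive and depend only on $d$, $\lambda_\pm$ and $L$. We use two classes of functions:
\begin{itemize}
\item $\M$ is the set of local minimizers in $B_3$ with $|\nabla u|\le L$ and $0\in\Gtp$;
\item $\PP$ is the compact set of two-plane solutions \eqref{e:planes} with $\alpha,\beta\le2L$.
\end{itemize}
Both are invariant under rotations, and $u_r\in\M$ whenever $u\in\M$ and $r\le1$. Since $\de_tu_t=t^{-1}Zu_t$, every $u\in\M$ satisfies, for $0<s<r\le3$,
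\begin{equation}\label{e:radial}
\|u_r-u_s\|_{L^2(B_1)}\le\int_s^r\|Zu_t\|_{L^2(B_1)}\frac{dt}t,
\qquad\text{where}\quad \|Zu_t\|^2_{L^2(B_1)}=\frac1{t^{d+2}}\int_{B_t}|Zu|^2 .
\end{equation}

The next lemma is a form of the well-known classification of blow-ups. The argument on the sphere is the one given in \cite[Lemma 2.2]{DSV}.

\begin{lemma}\label{l:compact}
Let $u_k\in\M$ with $\|Zu_k\|_{L^2(B_3)}\to0$. Along a subsequence, $u_k$ converges uniformly in $B_3$ to some $H\in\PP$ with slopes $\alpha,\beta\le L$, and $W(u_k)\to\Theta$.
\end{lemma}

\begin{proof}
A subsequence converges uniformly to an $L$-Lipschitz function $H$. The limit is harmonic in $\{H\ne0\}$, it is one-homogeneous because $ZH=0$, and it takes both signs by Proposition \ref{p:known}(ii). For one-homogeneous functions, \eqref{e:outer} reads
\[
\int_{\de B_1}|\nabla_\theta H^\pm|^2=(d-1)\int_{\de B_1}(H^\pm)^2 ,
\]
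where $\nabla_\theta$ is the tangential gradient. Choose $s>0$ so that $H^+-sH^-$ has zero mean on $\de B_1$. This function gives equality in the Poincar\'e inequality on the sphere, so it is linear. After a rotation, $H=\alpha x_d^+-\beta x_d^-$ with $0<\alpha,\beta\le L$.

On each compact subset of $B_3\setminus\{x_d=0\}$, the functions $u_k$ eventually have the sign of $x_d$ and are harmonic. Hence $\nabla u_k\to\nabla H$ and $\one_{\Omega_{u_k}^\pm}\to\one_{B_3^\pm}$, boundedly and almost everywhere. It follows that $W(u_k)\to W(H)$, and that $H$ satisfies \eqref{e:inner} and \eqref{e:onesided}. The first of these, with $\xi=\phi e_d$, gives $\alpha^2-\lambda_+^2=\beta^2-\lambda_-^2$. The second, with $e=e_d$, gives $\alpha\ge\lambda_+$. Thus $H\in\PP$. Finally $W(H)=\Theta$, because $\int_{B_1}|\nabla H|^2=\int_{\de B_1}H^2$.
\end{proof}

\begin{lemma}[Weiss' formula \cite{W98}]\label{l:weiss}
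For $u\in\M$ and $0<r\le3$,
\[
W(u_r)-\Theta=2\,\omega(r),\qquad\text{where}\quad \omega(r):=\int_{B_r}\frac{|Zu|^2}{|x|^{d+2}}\,dx .
\]
In particular $\omega(3)\le C$.
\end{lemma}

\begin{proof}
Let $P:=|\nabla u|^2+\Lambda(u)$. Testing \eqref{e:inner} with $x$ times radial cutoffs and using \eqref{e:outer}, we get for a.e.\ $r$
\[
r\int_{\de B_r}P-d\int_{B_r}P=2\int_{\de B_r}\big(r(\de_ru)^2-u\,\de_ru\big).
\]
Therefore
\[
\frac d{dr}W(u_r)=\frac d{dr}\Big(\frac1{r^d}\int_{B_r}P-\frac1{r^{d+1}}\int_{\de B_r}u^2\Big)=\frac2{r^{d+2}}\int_{\de B_r}|Zu|^2 .
\]
Since $|W(u_r)|\le C$, we have $\omega(3)\le C$, and $W(u_r)-2\omega(r)$ is constant. As $r\to0$ we have $\omega(r)\to0$ and $\|Zu_r\|^2_{L^2(B_3)}\le3^{d+2}\omega(3r)\to0$. By Lemma \ref{l:compact}, the constant is $\Theta$.
\end{proof}

\section{Energy decay}\label{s:decay}

This section is devoted to the following estimate.

\begin{theorem}[Rate of convergence to the blow-up]\label{t:decay}
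There is $\gamma=\gamma(d,\lambda_\pm,L)\in(0,1)$ such that, for every $u\in\M$, some $H\in\PP$ satisfies
\[
\|u_r-H\|_{L^\infty(B_1)}\le Cr^\gamma\qquad\text{for all }0<r\le1 .
\]
\end{theorem}

It rests on two lemmas, one for each inequality in \eqref{e:chain}. Given $u\in\M$ and $H=H_{\alpha,e}\in\PP$, with $\beta$ and $\mu$ as in \eqref{e:planes}, define the \emph{excess density}
\[
E:=|\nabla u-\alpha e|^2\,\one_{\{u>0\}}+|\nabla u-\beta e|^2\,\one_{\{u<0\}}+\mu\,\one_{\{u=0\}}\ \ge0 .
\]

\begin{lemma}[Caccioppoli inequality]\label{l:cacc}
For every $u\in\M$ and every $H\in\PP$,
\[
W(u)-\Theta\le\int_{B_2}E\le C\int_{B_3}|u-H|^2 .
\]
\end{lemma}

\begin{lemma}[Distance from the two-plane solutions]\label{l:stab}
For every $u\in\M$ there is $H\in\PP$ such that
\[
\|u-H\|_{L^2(B_3)}\le C\|Zu\|_{L^2(B_3)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:decay}]
Let $0<R\le3$ and $0<\theta<1/3$. Lemmas \ref{l:weiss}, \ref{l:cacc} and \ref{l:stab}, applied to $u_{R/3}$, give a constant $C_0=C_0(d,\lambda_\pm,L)$ such that
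\[
\omega(\theta R)\le\omega(R/3)\le\frac{C_0}{R^{d+2}}\int_{B_R}|Zu|^2
\le C_0\big(\omega(R)-\omega(\theta R)\big)+C_0\theta^{d+2}\omega(\theta R).
\]
Fix $\theta$ with $C_0\theta^{d+2}\le1/2$. Then
\[
\omega(\theta R)\le\frac{C_0}{C_0+1/2}\,\omega(R),
\]
and by iteration $\omega(r)\le Cr^{2\sigma}$ for some $\sigma=\sigma(d,\lambda_\pm,L)\in(0,1)$.

Since $\|Zu_t\|_{L^2(B_1)}^2\le\omega(t)$, estimate \eqref{e:radial} shows that $u_r$ has a limit $H$ in $L^2(B_1)$ as $r\to0$, and that $\|u_r-H\|_{L^2(B_1)}\le Cr^\sigma$. By Lemma \ref{l:compact}, $H\in\PP$. The function $u_r-H$ is $3L$-Lipschitz and vanishes at the origin. If $m$ is the supremum of $|u_r-H|$ in $B_1$, then $|u_r-H|\ge m/2$ on a subset of $B_1$ of measure at least $cm^d$. Hence $m^{d+2}\le Cr^{2\sigma}$, and we may take $\gamma=2\sigma/(d+2)$.
\end{proof}

\subsection{The Caccioppoli inequality: proof of Lemma \ref{l:cacc}}

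We rotate so that $e=e_d$, and we normalize the slopes by setting
\begin{equation}\label{e:norm}
U:=\frac{u^+}\alpha-\frac{u^-}\beta,\qquad v:=U-x_d,\qquad a:=\alpha^2\one_{\{u>0\}}+\beta^2\one_{\{u<0\}} .
\end{equation}
Note that $a=0$ on $\{u=0\}$. The functions $u$ and $H$ are the images of $U$ and $x_d$ under the bi-Lipschitz map $t\mapsto\alpha t^+-\beta t^-$. Thus
\begin{equation}\label{e:compare}
c|v|\le|u-H|\le C|v|,\qquad E=a|\nabla v|^2+\mu\one_{\{u=0\}} .
\end{equation}
Moreover $|U|$, $|\nabla U|$ and $E$ are bounded by $C$ in $B_3$.

We need two identities for Lipschitz functions $\psi$ with compact support in $B_3$. Since $v$ is harmonic in each phase,
\begin{equation}\label{e:H}
\int a\,\nabla v\cdot\nabla\psi=0\qquad\text{if }\psi=0\text{ on }\{u=0\}.
\end{equation}
Next, take $\xi=\psi e_d$ in \eqref{e:inner} and add $\mu\int\de_d\psi=0$. Almost everywhere,
\begin{align*}
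|\nabla u|^2+\Lambda(u)+\mu&=E+2a(1+\de_dv),\\
\de_du\,\nabla u&=a(1+\de_dv)(e_d+\nabla v).
\end{align*}
We obtain, for every $\psi$,
\begin{equation}\label{e:S}
\int E\,\de_d\psi=2\int a\,(1+\de_dv)\,\nabla v\cdot\nabla\psi .
\end{equation}

\medskip
\noindent\emph{Step 1: the first inequality.}
Completing the square, we have almost everywhere
\[
|\nabla u|^2+\Lambda(u)=E+2\,\de_d(\alpha u^+-\beta u^-)-\mu .
\]
Also $2(\alpha u^+-\beta u^-)x_d\le u^2+H^2$. Indeed, the left side equals $2uH$ where $ux_d>0$, and it is nonpositive elsewhere. By the divergence theorem,
\[
W(u)\le\int_{B_1}E+\int_{\de B_1}H^2-\mu|B_1|=\int_{B_1}E+\Theta ,
\]
because $\int_{\de B_1}H^2=\frac12(\alpha^2+\beta^2)|B_1|$.

\medskip
\noindent\emph{Step 2: the second inequality.}
Fix $\phi\in C_c^\infty(B_3)$ with $0\le\phi\le1$ and $\phi=1$ in $B_2$, and let $\zeta:=\phi^4$. By \eqref{e:H} with $\psi=U\zeta=(x_d+v)\zeta$,
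\[
\int a\nabla v\cdot\nabla(x_d\zeta)=-\int a|\nabla v|^2\zeta-\int av\,\nabla v\cdot\nabla\zeta .
\]
Inserting this in \eqref{e:S} with $\psi=x_d\zeta$ gives
\[
\int\zeta\Big(E+2a\big(|\nabla v|^2-(\de_dv)^2\big)\Big)
=-2\int av\,\nabla v\cdot\nabla\zeta+\int x_d\big(2a\,\de_dv\,\nabla v\cdot\nabla\zeta-E\,\de_d\zeta\big).
\]
Since $|x_d|\le|U|+|v|$ and $E\le C\sqrt E$, it follows that
\[
\int\phi^4E\le C\int\phi^3|v|\sqrt E+C\int\phi^3|U|E .
\]
For the last term we use $|U|E=a|U||\nabla v|^2$ and \eqref{e:H} with $\psi=|U|v\phi^3$:
\[
\int\phi^3|U|E=-\int av\,\nabla v\cdot\nabla\big(|U|\phi^3\big)\le C\int\phi^2|v|\sqrt E .
\]
Thus $\int\phi^4E\le C\int\phi^2|v|\sqrt E$. The Cauchy--Schwarz inequality and \eqref{e:compare} finish the proof.
\qed

\subsection{The homogeneous linearization: proof of Lemma \ref{l:stab}}

By \eqref{e:radial} with $s=1$ and $r=3$, and by the homogeneity of $H$, all $u\in\M$ and $H\in\PP$ satisfy
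\begin{equation}\label{e:13}
\|u-H\|_{L^2(B_3)}\le C\|u-H\|_{L^2(B_1)}+C\|Zu\|_{L^2(B_3)} .
\end{equation}
So it suffices to bound the distance from $u$ to $\PP$ in $L^2(B_1)$ by $C\|Zu\|_{L^2(B_3)}$. If this is not possible, there are $u_k\in\M$ and $H_k\in\PP$ with
\begin{equation}\label{e:contra}
\eps_k:=\|u_k-H_k\|_{L^2(B_1)}=\min_{H\in\PP}\|u_k-H\|_{L^2(B_1)}>k\,\|Zu_k\|_{L^2(B_3)} .
\end{equation}
After rotations, $H_k=H_{\alpha_k,e_d}$. We pass to subsequences without relabeling. As $\eps_k\le C$, Lemma \ref{l:compact} shows that $u_k$ converges uniformly to an element of $\PP$ with slopes $\alpha,\beta\le L$. Hence $\eps_k\to0$, the limit is $H_{\alpha,e_d}$, and $(\alpha_k,\beta_k)\to(\alpha,\beta)$.

Let $v_k$, $a_k$ and $E_k$ be associated with $u_k$ and $H_k$ as in \eqref{e:norm} and \eqref{e:compare}, and put
\[
w_k:=\frac{v_k}{\eps_k},\qquad Y_k:=\one_{\{u_k\ne0\}}\nabla w_k,\qquad
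A:=\alpha^2\one_{\{x_d>0\}}+\beta^2\one_{\{x_d<0\}} .
\]
By \eqref{e:compare}, \eqref{e:13} and Lemma \ref{l:cacc},
\begin{equation}\label{e:bounds}
\int_{B_3}w_k^2+\int_{B_2}|Y_k|^2+\frac1{\eps_k^2}\int_{B_2}E_k\le C .
\end{equation}

On any open set compactly contained in $B_3^+$ or $B_3^-$, the function $u_k$ eventually has the sign of $x_d$. There $a_k$ is constant, $w_k=(u_k-H_k)/(\eps_k\sqrt{a_k})$ is harmonic, and $Zw_k=Zu_k/(\eps_k\sqrt{a_k})$ tends to zero in $L^2$ by \eqref{e:contra}. Therefore $w_k\to w$ locally smoothly in $B_3^+\cup B_3^-$, where
\[
\Delta w=0\qquad\text{and}\qquad x\cdot\nabla w=w .
\]
By \eqref{e:bounds}, $w\in H^1(B_2^\pm)$. We denote by $w_\pm$ its traces on $B_1'$ from the two sides. Since bounded sequences in $L^2$ that converge a.e.\ also converge weakly,
\begin{equation}\label{e:weak}
\one_{\Omega_{u_k}^\pm}Y_k\rightharpoonup\one_{B_2^\pm}\nabla w\qquad\text{in }L^2(B_2).
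\end{equation}

\medskip
\noindent\emph{Step 1: strong convergence and the sign of the jump.}
Almost everywhere on $\{u_k=0\}$ we have $\de_dv_k=-1<0$. Hence $\de_dw_k\le|Y_k|$ almost everywhere. The cylinder $B_1'\times[-1,1]$ lies in $B_2$, and for a.e.\ $x'\in B_1'$
\begin{equation}\label{e:vertical}
w_k(x',t)-w_k(x',s)\le\int_s^t|Y_k(x',x_d)|\,dx_d\qquad\text{for }-1\le s\le t\le1 .
\end{equation}
The functions $w_k(\cdot,\pm1)$ are uniformly bounded on $B_1'$. Applying \eqref{e:vertical} on $[-1,t]$ and on $[t,1]$, we find $|w_k(x',t)|\le C+\int_{-1}^1|Y_k(x',x_d)|\,dx_d$ for large $k$. By \eqref{e:bounds},
\[
\int_{B_1\cap\{|x_d|<t\}}w_k^2\le Ct\qquad\text{for }0<t<1 .
\]
Combined with $|u_k-H_k|\le C\eps_k|w_k|$ and the convergence away from $\{x_d=0\}$, this gives
\begin{equation}\label{e:strong}
\frac{u_k-H_k}{\eps_k}\to\sqrt A\,w\qquad\text{strongly in }L^2(B_1).
\end{equation}
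Moreover, \eqref{e:vertical} with $s=-t$ and \eqref{e:bounds} yield
\[
\int_{B_1'}\big(w_k(x',t)-w_k(x',-t)\big)^+dx'\le C\sqrt t .
\]
Letting $k\to\infty$ and then $t\downarrow0$, we conclude that $w_+\le w_-$ a.e.\ in $B_1'$.

\medskip
\noindent\emph{Step 2: there is no jump.}
Let $\zeta\in C_c^\infty(B_1)$ be radial and nonnegative. From $x\cdot\nabla w=w$ we get $x_d\nabla w\cdot\nabla\zeta=w\,\de_d\zeta$. Since $w$ is harmonic in $B_1^\pm$ and $x_d\zeta\in H_0^1(B_1^\pm)$,
\[
0=\int_{B_1^\pm}\nabla w\cdot\nabla(x_d\zeta)=\int_{B_1^\pm}\de_d(\zeta w)=\mp\int_{B_1'}\zeta w_\pm .
\]
Thus $\int_{B_1'}\zeta(w_--w_+)=0$ for all such $\zeta$. By Step 1, $w_+=w_-$, and so $w\in H^1(B_1)$.

\medskip
\noindent\emph{Step 3: the form of $w$.}
For $\psi\in C_c^\infty(B_1)$, identity \eqref{e:S} gives
\[
\Big|\int a_kY_k\cdot\nabla\psi\Big|\le\frac C{\eps_k}\int E_k|\nabla\psi|,
\]
which tends to zero by \eqref{e:bounds}. By \eqref{e:weak}, $\operatorname{div}(A\nabla w)=0$ weakly in $B_1$.

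Let a bar denote composition with the reflection $x_d\mapsto-x_d$. The odd function $w-\bar w$ is harmonic in $B_1$ by Schwarz reflection. The even function $Aw+\bar A\bar w$ belongs to $H^1(B_1)$, and its gradient $A\nabla w+\bar A\nabla\bar w$ is divergence free, so it is harmonic too. Both functions are one-homogeneous, hence linear. The first is then a multiple of $x_d$, and the second does not depend on $x_d$. Now $A+\bar A$ and $A\bar A$ are constant, and $(A+\bar A)w=(Aw+\bar A\bar w)+\bar A(w-\bar w)$. Therefore
\begin{equation}\label{e:w}
w=b\cdot x+\frac qA\,x_d\qquad\text{for some }b\perp e_d\text{ and }q\in\R .
\end{equation}

\medskip
\noindent\emph{Step 4: a closer two-plane solution.}
Formula \eqref{e:w} suggests replacing $\alpha_k$ by $\alpha_k+\eps_kq/\alpha$. We first check that this respects the constraint on the slope, up to $o(\eps_k)$. Fix a nonnegative $\phi\in C_c^\infty(B_1)$ with $m:=\int_{B_1'}\phi>0$. In $\Omega_{u_k}^+$ we have $\nabla u_k=\alpha_k(e_d+\eps_kY_k)$, so \eqref{e:onesided} with $e=e_d$ becomes
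\[
\frac{\alpha_k-\lambda_+}{\eps_k}\Big(-\int_{\Omega_{u_k}^+}\de_d\phi\Big)\ge\alpha_k\int_{\Omega_{u_k}^+}Y_k\cdot\nabla\phi .
\]
The factor in parentheses tends to $m$. By \eqref{e:weak} and \eqref{e:w}, the right side tends to $-mq/\alpha$. Hence $\alpha_k+\eps_kq/\alpha\ge\lambda_+-o(\eps_k)$, and we have
\begin{align*}
\tilde\alpha_k&:=\max\Big\{\lambda_+,\ \alpha_k+\eps_k\frac q\alpha\Big\}=\alpha_k+\eps_k\frac q\alpha+o(\eps_k),\\
\tilde e_k&:=\frac{e_d+\eps_kb}{|e_d+\eps_kb|}=e_d+\eps_kb+o(\eps_k).
\end{align*}
The function $\tilde H_k:=H_{\tilde\alpha_k,\tilde e_k}$ has second slope $\tilde\beta_k=\beta_k+\eps_kq/\beta+o(\eps_k)$. It belongs to $\PP$ for large $k$, because $\alpha,\beta\le L$. The quotients $(\tilde H_k-H_k)/\eps_k$ are uniformly bounded in $B_1$, and away from $\{x_d=0\}$ they converge pointwise to
\[
\sqrt A\,b\cdot x+\frac q{\sqrt A}\,x_d=\sqrt A\,w .
\]
By \eqref{e:strong}, $\|u_k-\tilde H_k\|_{L^2(B_1)}=o(\eps_k)$. This contradicts the minimality of $H_k$ in \eqref{e:contra}.
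\qed

\section{Proofs of the main results}\label{s:proof}

Let $u$ and $x_0$ be as in Theorem \ref{t:main}. After replacing $u$ by some $u_{x_0,r}$, we may assume that $x_0=0$ and that $u$ is a local minimizer in $B_4$ with $|\nabla u|\le L$, for some $L\ge\max\{\lambda_+,\lambda_-\}$. For each $z\in\Gtp\cap B_1$, Theorem \ref{t:decay} provides $H_z=H_{\alpha(z),e(z)}\in\PP$ with
\begin{equation}\label{e:rate}
\|u_{z,r}-H_z\|_{L^\infty(B_1)}\le Cr^\gamma\qquad\text{for }0<r\le1 .
\end{equation}
We show that $u^+$ solves a one-phase problem with H\"older continuous datum.

\begin{lemma}[The slope at two-phase points]\label{l:slope}\
\begin{enumerate}
\item[(i)] If $z,z'\in\Gtp\cap B_{1/2}$, then $|\alpha(z)-\alpha(z')|\le C|z-z'|^{\gamma/2}$.
\item[(ii)] If $y\in\Gop^+\cap B_{1/4}$ and $z$ is a point of $\Gtp$ nearest to $y$, then $z\in B_{1/2}$ and
\[
0\le\alpha(z)-\lambda_+\le C|y-z|^\gamma .
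\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\alpha(z)=\sup_{B_1}H_z$. For $z\neq z'$, use \eqref{e:rate} at both points with $r=|z-z'|^{1/2}$, together with $|u_{z,r}-u_{z',r}|\le L|z-z'|/r$.

(ii) Let $\delta:=|y-z|$. Since $0\in\Gtp$, we have $0<\delta\le|y|<1/4$ and $|z|<1/2$. Rotate so that $e(z)=e_d$, and write $\alpha:=\alpha(z)$, $\tilde u:=u_{z,\delta}\in\M$ and $p:=(y-z)/\delta$. By \eqref{e:rate} with $r=3\delta$ and Lemma \ref{l:cacc},
\begin{equation}\label{e:close}
\|\tilde u-H_z\|_{L^\infty(B_3)}+\|\nabla\tilde u-\alpha e_d\|_{L^2(B_2\cap\Omega_{\tilde u}^+)}\le C\delta^\gamma .
\end{equation}
Fix a nonnegative $\psi_0\in C_c^\infty(B_1)$ with $\int_{B_1'}\psi_0=1$, and let $\psi:=\psi_0(\cdot-p)$.

The ball $B_1(p)\subset B_2$ contains no two-phase points of $\tilde u$. So the compact sets $K^\pm:=\overline{\Omega_{\tilde u}^\pm}\cap\operatorname{supp}\psi$ are disjoint, and there is a smooth $\vartheta$ equal to $1$ near $K^+$ and to $0$ near $K^-$. The integrand of \eqref{e:inner} vanishes a.e.\ on the zero set. Taking $\xi=\vartheta\psi e_d$ therefore gives
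\[
\int_{\Omega_{\tilde u}^+}\Big[\big(|\nabla\tilde u|^2+\lambda_+^2\big)\de_d\psi-2\,\de_d\tilde u\,\nabla\tilde u\cdot\nabla\psi\Big]=0 .
\]
By \eqref{e:close}, replacing $\nabla\tilde u$ by $\alpha e_d$ changes the integral by at most $C\delta^\gamma$. Thus
\[
(\alpha^2-\lambda_+^2)\,\Big|\int_{\Omega_{\tilde u}^+}\de_d\psi\Big|\le C\delta^\gamma .
\]
Again by \eqref{e:close}, in $B_3$ the function $\tilde u$ has the sign of $x_d$ outside a strip $\{|x_d|\le C\delta^\gamma\}$. This strip contains $p$, because $\tilde u(p)=0$. Hence $\int_{\Omega_{\tilde u}^+}\de_d\psi$ differs by at most $C\delta^\gamma$ from $\int_{\{x_d>p_d\}}\de_d\psi=-1$. Since $\lambda_+\le\alpha\le2L$, we conclude that $0\le\alpha^2-\lambda_+^2\le C\delta^\gamma$.
\end{proof}

\begin{lemma}[Reduction to one phase]\label{l:visc}
Define $g$ on $\de\Omega_u^+\cap B_{1/4}$ by $g:=\alpha$ on $\Gtp$ and $g:=\lambda_+$ on $\Gop^+$. Then $[g]_{C^{0,\gamma/2}}\le C$, and $|\nabla u^+|=g$ on $\de\Omega_u^+\cap B_{1/4}$ in the viscosity sense.
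\end{lemma}

\begin{proof}
For the H\"older bound, by Lemma \ref{l:slope}(i) we only have to compare a point $y\in\Gop^+$ with a point $z'\in\Gtp$. Let $z$ be as in Lemma \ref{l:slope}(ii). Then $|y-z|\le|y-z'|$ and $|z-z'|\le2|y-z'|$, so
\[
|g(z')-g(y)|\le|\alpha(z')-\alpha(z)|+|\alpha(z)-\lambda_+|\le C|y-z'|^{\gamma/2}.
\]

Near a point of $\Gop^+$ the function $u$ is nonnegative, and the viscosity condition is Proposition \ref{p:onephase}(i). Let $z\in\Gtp\cap B_{1/4}$, and let $\varphi$ be a test function with $\varphi^+\le u^+$ near $z$. Blowing up by means of \eqref{e:rate}, we get
\[
(\nabla\varphi(z)\cdot x)^+\le\alpha(z)\,(e(z)\cdot x)^+\qquad\text{for all }x\in\R^d.
\]
The choice $x=\nabla\varphi(z)$ gives $|\nabla\varphi(z)|\le\alpha(z)$. If instead $\varphi^+\ge u^+$ near $z$, the displayed inequality is reversed, and $x=e(z)$ gives $|\nabla\varphi(z)|\ge\alpha(z)$.
\end{proof}

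\begin{proof}[Proof of Theorem \ref{t:main}]
Rotate so that $e(0)=e_d$, and extend $g$ to $\R^d$ with the same H\"older seminorm. For $r<1/4$, the function $f:=u_r^+/\alpha(0)$ is harmonic in $\{f>0\}$. By Lemma \ref{l:visc} it satisfies $|\nabla f|=g_r$ on $\de\{f>0\}\cap B_1$ in the viscosity sense, where
\[
g_r(x):=\frac{g(rx)}{\alpha(0)},\qquad g_r(0)=1,\qquad [g_r]_{C^{0,\gamma/2}(B_1)}\le Cr^{\gamma/2}.
\]
Moreover $f=(x_d+v)^+$, with $v$ defined by \eqref{e:norm} for the pair $u_r$, $H_0$. By \eqref{e:compare} and \eqref{e:rate}, $|v|\le Cr^\gamma$ in $B_1$, so
\[
(x_d-Cr^\gamma)^+\le f\le(x_d+Cr^\gamma)^+\qquad\text{in }B_1 .
\]
For small $r$, Proposition \ref{p:onephase}(ii) shows that $\de\Omega_u^+\cap B_{r/2}$ is a $C^{1,\eta}$ graph. The same argument applies to $-u$, which minimizes $J$ with $\lambda_+$ and $\lambda_-$ exchanged. This gives the statement for $\de\Omega_u^-$.
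\end{proof}

\begin{remark}\label{r:exponent}
The proof gives an exponent $\eta$ depending on $d$, $\lambda_\pm$ and $L$. The dependence on $L$ can be removed afterwards. By Theorem \ref{t:main} and the boundary Schauder estimates, $u^\pm$ is $C^1$ up to $\de\Omega_u^\pm$ near the origin.

If $\alpha(0)=\lambda_+$, then $|\nabla u|\le2\max\{\lambda_+,\lambda_-\}$ near the origin, and we repeat the proof with this value of $L$.

If $\alpha(0)>\lambda_+$, then Lemma \ref{l:visc}, applied to $u$ and to $-u$, excludes one-phase points near the origin. So $|\nabla u^+|^2-|\nabla u^-|^2=\lambda_+^2-\lambda_-^2$ holds classically on a single $C^{1,\eta}$ interface. Such an interface is $C^2$. This is the main result of \cite{DFS19} when $\lambda_+\neq\lambda_-$. When $\lambda_+=\lambda_-$, it holds because $u$ is then harmonic near the origin with nonzero gradient.
\end{remark}

\begin{proof}[Proof of Corollary \ref{c:full}]
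By Theorem \ref{t:main}, there are no singular points in a neighborhood of $\Gtp$. Near any point of $\Gop^\pm$, the function $\pm u$ is a nonnegative minimizer of the one-phase functional. By \cite{AC,W99}, the free boundary of such a minimizer is smooth outside a relatively closed set, which is empty for $d<d^*$ and has Hausdorff dimension at most $d-d^*$ otherwise.
\end{proof}

\end{document}
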